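\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ra}{\rightarrow}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\Pdim}{Pdim}
\DeclareMathOperator{\UMdim}{\overline{Mdim}}

\begin{document}

\title[Julia Sets with Fractional Packing Dimension]{An Elementary Construction of Transcendental Julia Sets with Fractional Packing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burkart's theorem that the Hausdorff and packing dimensions of a transcendental Julia set can both be made arbitrarily close to any given number in $(1,2)$. The functions are products of Baker's type, multiplied by an iterate of $2z^n-1$. The proof uses Koebe's distortion theorem and elementary covering estimates, and requires no description of the Fatou components.
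\end{abstract}

\maketitle

\section{Introduction}

For an entire function $f$, write $f^n$ for its $n$th iterate. The \textit{Julia set} $\cJ(f)$ consists of the points that have no neighborhood on which these iterates form a normal family, and its complement is the \textit{Fatou set}. We write $\Hdim$ and $\Pdim$ for Hausdorff and packing dimension.

The purpose of this paper is to give a new proof of two theorems of Burkart \cite{Bur}.

\begin{theorem}
\label{Main1}
Some transcendental entire function $f$ satisfies $1<\Pdim(\cJ(f))<2$.
\end{theorem}

This is a consequence of the second theorem, which shows that the packing dimensions of transcendental Julia sets are dense in $(1,2)$.

\begin{theorem}
\label{Main2}
For every $s\in(1,2)$ and every $\epsilon>0$, there is a transcendental entire function $f$ with
$$s-\epsilon\leq \Hdim(\cJ(f))\leq \Pdim(\cJ(f))\leq s+\epsilon.$$
\end{theorem}

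A transcendental Julia set contains a nondegenerate continuum, by a theorem of Baker \cite{Baker75}, so both dimensions lie in $[1,2]$. The value $2$ occurs for exponential and sine functions (Misiurewicz \cite{Mis}, McMullen \cite{Mc}). Stallard \cite{Sta} realized every Hausdorff dimension in $(1,2)$ by functions with a bounded set of singular values, but Rippon and Stallard \cite{RS} proved that the packing dimension is $2$ for all such functions. Bishop \cite{Bis} found the first example in which both dimensions equal $1$. Zhang \cite{Zhang} extended his method to arbitrary positive orders of growth, and Burkart and Lazebnik \cite{BL} obtained Hausdorff dimension $1$ by quasiconformal surgery.

Burkart's proof also builds on Bishop's. It starts from a quadratic Julia set of dimension $s$, whose existence rests on work of Shishikura \cite{Shi} and Sullivan, and transfers it to an infinite product by a quasiconformal conjugacy. It then classifies the Fatou components, shows that the wandering ones have $C^1$ boundary curves, bounds the dimension of the buried points, and sums over a Whitney decomposition of the Fatou set.

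Our proof uses none of these steps. We count covers of the Julia set directly, by an induction on the scale that involves only the inverse branches of $f$ itself. The number $s$ is selected by multiplying a polynomial by a constant, so we need neither a dimension formula nor the continuity of dimension in a parameter. The polynomial comes from a one-page computation, which replaces Shishikura's theorem. On the other hand, we do not obtain Burkart's geometric description of the Fatou set.

Several ingredients are borrowed. Products with sparse simple zeros, each determined by a value of the preceding partial product, are due to Baker \cite{Baker76}; the boundaries of their wandering domains were studied by Baumgartner \cite{Bau}. From Bishop we take the idea of placing a high iterate of a polynomial in front of the product (his polynomial is a multiple of $2z^2-1$), and the division of the plane into annuli $A_k$ and $B_k$. Letting the polynomial dictate a dimension in $(1,2)$ is Burkart's idea. That a critical point of high order can force dimension close to $2$ is known from work of Levin and \'Swi\k{a}tek \cite{LS} and of Levin and Zinsmeister \cite{LZ}, although we do not use their results.

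Burkart also estimated the dimension of the \textit{bungee set} $BU(f)$, the set of points whose orbits are unbounded but do not tend to $\infty$ (see \cite{OS}). We recover this result in the last section.

\begin{theorem}
\label{Main3}
The function in Theorem \ref{Main2} can be chosen so that, in addition, $s-\epsilon\leq\Hdim(BU(f))\leq s+\epsilon$.
\end{theorem}

\section{Outline of the Proof}

Our function has the form
$$f(z)=\alpha P(z)\prod_{k=1}^{\infty}\left(1-\frac{z}{R_k}\right).$$
The polynomial $P$, found in Section \ref{SecPoly}, has large degree $d$. Its $d$ inverse branches map the unit disk $\bD$ into itself, and the sum of $|P'|^{-s}$ over its zeros is very large. We choose $\alpha$ so that the corresponding sum for $\alpha P$ equals $1$. Then $\alpha$ is large, and changing the exponent from $s$ to $s\pm\epsilon$ changes that sum by a factor of at least $\alpha^{\epsilon}$. This absorbs all the absolute constants in our estimates.

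In Sections \ref{SecDef} and \ref{SecBranch} we choose the $R_k$ and find three kinds of inverse branches of $f$. The first kind are perturbations of the branches of $\alpha P$. They generate a Cantor set of dimension at least $s-\epsilon$. The second kind consists of one strongly contracting branch near each zero $R_k$. The third kind carry points of modulus about $R_{k+1}$ to points of modulus about $R_k$. There are $d+k$ of these, and after rescaling each contracts by a factor of order $1/(d+k)$. Their contribution to a sum with exponent $t$ is therefore of order $(d+k)^{1-t}$, which is small when $t>1$.

Thus, after rescaling, the part of $\cJ(f)$ in $\{|z|\leq 9R_k\}$ is covered by $O(k)$ small Lipschitz images of sets of the same kind. In Section \ref{SecDim} we apply a covering lemma to this family of sets and obtain the bound on packing dimension.

\section{Dimension and Distortion}

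For a bounded set $E\subset\bC$, let $N(E,r)$ be the least number of sets of diameter at most $r$ that cover $E$. The \textit{upper Minkowski dimension} of a bounded set and the \textit{packing dimension} of an arbitrary set are
$$\UMdim(E)=\limsup_{r\ra0}\frac{\log N(E,r)}{\log(1/r)},\qquad \Pdim(E)=\inf\sup_k\UMdim(E_k),$$
where the infimum is over all covers of $E$ by countably many bounded sets $E_k$. One always has $\Hdim(E)\leq\Pdim(E)$; see \cite[Chapter 3]{Fal}.

Our upper bound comes from the following variant of the usual counting argument for self-similar sets.

\begin{lemma}[The Covering Lemma]
\label{Cover}
Let $t,C>0$ and let $E_1,E_2,\ldots\subset\overline{\bD}$. Suppose that each $E_k$ is covered by the images of at most $C2^k$ maps $g$, where each $g$ is defined on a subset of some $E_j$ with $j\leq k+1$ and is Lipschitz with a constant $L_g>0$, and where
$$\sum_g L_g^t\leq\frac14.$$
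Then $\UMdim(E_k)\leq t$ for every $k$.
\end{lemma}

\begin{proof}
Put $\theta=4^{-1/t}$ and $M=2^{t+1}C$, so that $L_g\leq\theta<1$ for all $g$. We show by induction on $n\geq 0$ that
$$N(E_k,r)\leq 1+M2^kr^{-t}\qquad\text{for all $k\geq1$ and all $r\geq2\theta^n$.}$$
If $r\geq2$, one set suffices. If $2\theta^{n+1}\leq r<2$, then $r/L_g\geq2\theta^n$, so we may apply the induction hypothesis to the domain of each $g$ at scale $r/L_g$. This gives
$$N(E_k,r)\leq\sum_g\left(1+M2^{k+1}L_g^tr^{-t}\right)\leq C2^k+\tfrac12M2^kr^{-t}\leq M2^kr^{-t}.\qedhere$$
\end{proof}

For the lower bound we quote a textbook estimate \cite[Proposition 9.7]{Fal}.

\begin{lemma}
\label{IFS}
Let $\psi_1,\dots,\psi_d$ be contractions of a closed disk into itself with pairwise disjoint images, and let $\Lambda$ be the nonempty compact set satisfying $\Lambda=\bigcup_i\psi_i(\Lambda)$. If $|\psi_i(w)-\psi_i(w')|\geq b_i|w-w'|$ for all $w,w'$, where $b_i>0$ and $\sum_i b_i^{\tau}\geq1$, then $\Hdim(\Lambda)\geq\tau$.
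\end{lemma}

Write $B(z,r)$ for the open disk with center $z$ and radius $r$. Koebe's distortion theorem implies that a univalent function $\psi$ on $B(0,\rho)$ satisfies
\begin{equation}
\label{Koebe}
\tfrac17|\psi'(0)|\leq|\psi'(w)|\leq12|\psi'(0)|\qquad\text{for }|w|\leq\rho/2.
\end{equation}

\begin{lemma}
\label{Branch}
Let $f$ be entire and let $U$ be a bounded open set containing exactly one zero $\zeta$ of $f$, counted with multiplicity. Suppose that $|f|\geq\rho>0$ on $\pa U$. Then $f$ maps $U\cap f^{-1}(B(0,\rho))$ conformally onto $B(0,\rho)$, and the inverse $\psi$ satisfies
$$\frac{|w-w'|}{2|f'(\zeta)|}\leq|\psi(w)-\psi(w')|\leq\frac{2|w-w'|}{|f'(\zeta)|}\qquad\text{for }|w|,|w'|\leq\frac{\rho}{100}.$$
\end{lemma}

\begin{proof}
This restriction of $f$ is proper, so it takes every value in $B(0,\rho)$ as often as it takes the value $0$, namely once. By \eqref{Koebe} and the Schwarz lemma,
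$$|\psi'(w)-\psi'(0)|\leq 26|\psi'(0)|\,|w|/\rho\leq\tfrac12|\psi'(0)|\qquad\text{for }|w|\leq\rho/100.$$
Integrate along the segment from $w'$ to $w$ and use $\psi'(0)=1/f'(\zeta)$.
\end{proof}

\section{Choosing the Polynomial}
\label{SecPoly}

\begin{lemma}
\label{Poly}
For every $s\in(1,2)$ and $M>0$, there is a polynomial $P$ such that
\begin{enumerate}
\item $|P(z)|\geq1$ whenever $|z|\geq1$,
\item $P$ has no critical value in $\bD$,
\item $\sum_{P(\zeta)=0}|P'(\zeta)|^{-s}\geq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(z)=2z^n-1$, where $n$ is a large even integer. Then $p$ satisfies (1), and its critical orbit is $0\mapsto-1\mapsto1\mapsto1$. Hence every iterate $p^N$ satisfies (1) and (2). For $w\in\bD$ and $N\geq0$, set
$$S_N(w)=\sum_{p^N(\zeta)=w}|(p^N)'(\zeta)|^{-s}.$$
It suffices to show that $S_N(0)\ra\infty$. The inverse branches of $p^N$ are univalent on $\bD$, so \eqref{Koebe} gives
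\begin{equation}
\label{Harnack}
S_N(w)\geq7^{-s}S_N(0)\qquad\text{for }|w|\leq1/2.
\end{equation}
We will find about $n^2/\log n$ points of $\{|z|\leq1/2\}$ that are iterated to $0$ with derivative $O(n)$.

Define $x_0=0$ and $x_{j+1}=((1+x_j)/2)^{1/n}$, so that $p(x_{j+1})=x_j$ and $0\leq x_j<1$. Since $p(1)=1$, $p'\leq2n$ on $[0,1]$, and $x_{j+1}\geq(1+x_j)/2$, we have
\begin{equation}
\label{xj}
\frac{1-x_j}{2n}\leq1-x_{j+1}\leq\frac{1-x_j}{2}.
\end{equation}
The map $p^j:[x_j,1]\ra[0,1]$ is onto, increasing and convex. Therefore
\begin{equation}
\label{Convex}
0<(p^j)'(x_j)\leq\frac1{1-x_j}.
\end{equation}

The set $Z_j=p^{-1}(-x_j)$ consists of $n$ points of modulus $r_j=((1-x_j)/2)^{1/n}$. Let $I=\{j:1/4\leq r_j\leq1/2\}$. We have $r_0>1/2$, and by \eqref{xj} the numbers $\log r_j$ decrease to $-\infty$ in steps of size at most $\log(2n)/n$. Thus $I$ is finite, $0\notin I$, and
$$\#I\geq\frac{n\log2}{\log(2n)}-1.$$
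Because $s<2$, we can fix $n$ so large that $n(28n)^{-s}\,\#I\geq2$.

Let $j\in I$ and $z\in Z_j$. As $p$ is even, the orbit of $z$ begins
$$z\mapsto-x_j\mapsto x_{j-1}\mapsto\cdots\mapsto x_0=0.$$
By \eqref{Convex},
\begin{equation}
\label{Return}
|(p^{j+1})'(z)|=2nr_j^{n-1}(p^j)'(x_j)\leq\frac{2nr_j^n}{r_j(1-x_j)}=\frac n{r_j}\leq4n.
\end{equation}

Now let $N\geq m:=1+\max I$. A zero $\zeta$ of $p^N$ satisfies $p^{N-j-1}(\zeta)\in Z_j$ for at most one $j\in I$. Indeed, $x_i>1/2$ for $i\geq1$, so $N-j-1$ must be the last time before $N$ at which the orbit of $\zeta$ lies in $\{|z|\leq1/2\}$. The chain rule, \eqref{Return} and \eqref{Harnack} therefore give
\begin{align*}
S_N(0)&\geq(4n)^{-s}\sum_{j\in I}\sum_{z\in Z_j}S_{N-j-1}(z)\\
&\geq n(28n)^{-s}\sum_{j\in I}S_{N-j-1}(0)\geq2\min_{N-m\leq i<N}S_i(0).
\end{align*}
By induction, $S_N(0)\geq2^{\lfloor N/m\rfloor}\min_{0\leq i<m}S_i(0)$, which tends to $\infty$.
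\end{proof}

\section{The Infinite Product}
\label{SecDef}

Fix $s\in(1,2)$ and $\epsilon>0$. We may assume that $1<s-\epsilon$ and $s+\epsilon<2$. Take $P$ as in Lemma \ref{Poly}, let $d$ be its degree, and let $Z$ be its set of zeros. By (1) and (2) of that lemma, $P^{-1}(\bD)$ has $d$ components $U_\zeta\ni\zeta$, one for each $\zeta\in Z$. Each is contained in $\bD$ and is mapped conformally onto $\bD$. In particular $|P'(\zeta)|\geq1$, by the Schwarz--Pick lemma. Put
$$\alpha=\Big(\sum_{\zeta\in Z}|P'(\zeta)|^{-s}\Big)^{1/s},\qquad f_0=\alpha P,\qquad\lambda_\zeta=\frac1{|f_0'(\zeta)|}.$$
Lemma \ref{Poly} lets us take $\alpha$ as large as we like. We assume from now on that $\alpha\geq10^5$. Two more lower bounds on $\alpha$, depending only on $s$ and $\epsilon$, will be imposed in Section \ref{SecDim}. The definitions give
\begin{equation}
\label{Lambda}
\sum_{\zeta\in Z}\lambda_\zeta^s=1,\qquad\lambda_\zeta\leq\frac1\alpha,\qquad d\geq\alpha^s\geq\alpha.
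\end{equation}
Set $R_1=2$, and for $k\geq1$ define
$$f_k(z)=f_{k-1}(z)\left(1-\frac z{R_k}\right),\qquad R_{k+1}=|f_k(5R_k)|.$$

\begin{lemma}[The Partial Products]
\label{Partial}
For every $k\geq1$,
\begin{enumerate}
\item $|f_{k-1}(z)|\geq\alpha R_k/2$ for $|z|\geq R_k/2$,
\item $R_{k+1}\geq2\alpha R_k$,
\item $|f_k(z)|\leq R_{k+1}/\alpha$ for $|z|\leq2R_k$, and $|f_k(z)|\geq\alpha R_{k+1}$ for $|z|\geq9R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, statement (1) is Lemma \ref{Poly}(1). Statement (1) implies (2), since $R_{k+1}=4|f_{k-1}(5R_k)|$. Every zero $\zeta$ of $f_k$ has $|\zeta|\leq R_k$, so $4R_k\leq|5R_k-\zeta|\leq6R_k$. Hence the ratio $|z-\zeta|/|5R_k-\zeta|$ is at most $3/4$ for $|z|\leq2R_k$, and at least $4/3$ for $|z|\geq9R_k$. Multiplying over the $d+k$ zeros gives (3), because $(4/3)^{d}\geq(4/3)^\alpha\geq\alpha$. Finally, (2) and (3) imply (1) for $k+1$.
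\end{proof}

By (2), the polynomials $f_k$ converge locally uniformly to an entire function $f$, whose zeros are the points of $Z$ and the $R_k$. In particular, $f$ is transcendental. Also by (2), if $k\geq0$ and $|z|\leq R_{k+1}/2$, then
\begin{equation}
\label{Tail}
\sum_{j>k}\frac{|z|}{R_j}\leq\frac23,\qquad\text{and so}\qquad\frac13\leq\prod_{j>k}\left|1-\frac z{R_j}\right|\leq e^{2/3}<2.
\end{equation}

\section{The Mapping Behavior of $f$}
\label{SecBranch}

For $k\geq1$, let
$$A_k=\{R_k/2\leq|z|\leq9R_k\},\quad B_k=\{9R_k<|z|<R_{k+1}/2\},\quad D_k=\{|z|\leq9R_k\}.$$
The sets $\bD,A_1,B_1,A_2,B_2,\dots$ partition the plane.

\begin{lemma}
\label{Size}
For every $k\geq1$,
\begin{enumerate}
\item $|f(z)|\leq2R_{k+1}/\alpha$ for $|z|\leq2R_k$,
\item $|f(z)|\geq\alpha R_{k+1}/3$ for $z\in\overline{B_k}$,
\item $|f(z)|\geq\alpha|z-R_k|/6$ for $z\in A_k$,
\item $|zf'(z)/f(z)|\geq(d+k)/3$ for $2R_k\leq|z|\leq9R_k$.
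\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow from \eqref{Tail} and Lemma \ref{Partial}(3). On $A_k$ we have $|f(z)|\geq\frac13|f_{k-1}(z)|\,|z-R_k|/R_k$, so (3) follows from Lemma \ref{Partial}(1). For (4), write
$$\frac{zf'(z)}{f(z)}=\sum_{f_k(\zeta)=0}\frac1{1-\zeta/z}+\sum_{j>k}\frac z{z-R_j}.$$
Each of the $d+k$ terms of the first sum has real part at least $1/2$, since $|\zeta/z|<1$. The second sum has modulus at most $\sum_{j>k}2|z|/R_j\leq4/3$.
\end{proof}

Let $X$ be the set of points $z$ such that $f^n(z)\notin\bigcup_kB_k$ for all $n\geq0$, and put $X_k=X\cap D_k$.

\begin{corollary}
\label{Trap}
The sets $\cJ(f)$ and $BU(f)$ are contained in $X$, and $f(X_k)\subset X_{k+1}$.
\end{corollary}

\begin{proof}
By Lemma \ref{Size}(1), $|f|<R_{k+2}/2$ on $D_k\cup B_k$. Since $f(X)\subset X$ and $X$ misses $B_{k+1}$, this gives $f(X_k)\subset X_{k+1}$. Together with Lemma \ref{Size}(2), it also gives $f(B_k)\subset B_{k+1}$. Hence the iterates tend to $\infty$ uniformly near every point outside $X$.
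\end{proof}

\begin{lemma}[The Inverse Branches]
\label{Branches}
Let $k\geq1$.
\begin{enumerate}
\item The set $\bD\cap f^{-1}(D_1)$ is the disjoint union of the images of branches $\psi_\zeta:D_1\ra\bD$ of $f^{-1}$, one for each $\zeta\in Z$, and
$$\tfrac14\lambda_\zeta|w-w'|\leq|\psi_\zeta(w)-\psi_\zeta(w')|\leq6\lambda_\zeta|w-w'|.$$
\item The set $A_k\cap f^{-1}(D_k)$ is the image of a single branch $\varphi_k:D_k\ra A_k$ of $f^{-1}$, which is Lipschitz with constant $12/\alpha$.
\item Let $Q=B(w_0,R_{k+1}/4)$, where $w_0\in A_{k+1}$. Then $D_k\cap f^{-1}(Q)$ lies in $A_k$ and is the disjoint union of the images of $d+k$ branches of $f^{-1}$ on $Q$. Each is Lipschitz with constant
$$\frac{108}{d+k}\cdot\frac{R_k}{R_{k+1}}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{Tail} with $k=0$, we have $|f|\geq\alpha|P|/3$ on $\overline\bD$, and $\lambda_\zeta/2\leq1/|f'(\zeta)|\leq3\lambda_\zeta$. Since $|P|=1$ on $\pa U_\zeta$, Lemma \ref{Branch} applies to $U_\zeta$ with $\rho=\alpha/3$. It gives $\psi_\zeta$ and the stated bounds, as $9R_1\leq\rho/100$. If $z\in\bD$ and $f(z)\in D_1$, then $|P(z)|\leq54/\alpha<1$. So $z$ lies in some $U_\zeta$, and $z=\psi_\zeta(f(z))$.

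(2) By Lemma \ref{Size}(3), we have $|f'(R_k)|\geq\alpha/6$, and Lemma \ref{Branch} applies to $U=B(R_k,R_k/2)\subset A_k$ with $\rho=\alpha R_k/12$. It gives $\varphi_k$ and the stated bound, as $9R_k\leq\rho/100$. If $z\in A_k$ and $f(z)\in D_k$, then $|z-R_k|\leq54R_k/\alpha$. So $z\in U$, and $z=\varphi_k(f(z))$.

(3) On $Q$ we have $R_{k+1}/4<|w|<10R_{k+1}$, while $|f|>10R_{k+1}$ on $\pa D_k$ by Lemma \ref{Size}(2). As $f$ has $d+k$ zeros in $D_k$, the map $f:D_k\cap f^{-1}(Q)\ra Q$ is proper of degree $d+k$. Every point $z$ of its domain has $|z|>2R_k$ by Lemma \ref{Size}(1), so Lemma \ref{Size}(4) gives
$$|f'(z)|\geq\frac{d+k}3\cdot\frac{R_{k+1}/4}{9R_k}=\frac{d+k}{108}\cdot\frac{R_{k+1}}{R_k}.$$
The map is therefore an unbranched covering of the disk $Q$. It has $d+k$ inverse branches, and the Lipschitz bound follows because $Q$ is convex.
\end{proof}

\section{The Dimension of $\cJ(f)$}
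\label{SecDim}

\begin{theorem}
\label{Upper}
If $\alpha$ is large enough in terms of $s$ and $\epsilon$, then $\Pdim(X)\leq s+\epsilon$.
\end{theorem}

\begin{proof}
Put $t=s+\epsilon$. Cover each $A_{k+1}$ by $q$ disks $Q$ as in Lemma \ref{Branches}(3). By scaling, $q$ can be taken to be an absolute constant.

Let $z\in X_k$. By Corollary \ref{Trap}, $f(z)$ lies either in $X_{k+1}\cap A_{k+1}$ or in $X_k$. Hence one of the following holds.
\begin{enumerate}
\item[(a)] $f(z)\in X_{k+1}\cap A_{k+1}$. Then $z$ lies in the image of $X_{k+1}\cap Q$ under one of the $q(d+k)$ branches given by Lemma \ref{Branches}(3).
\item[(b)] $f(z)\in X_k$ and $z\in A_k$. Then $z\in\varphi_k(X_k)$.
\item[(c)] $k=1$, $f(z)\in X_1$ and $z\in\bD$. Then $z\in\psi_\zeta(X_1)$ for some $\zeta\in Z$.
\item[(d)] $k\geq2$ and $z\notin A_k$. Then $z$ lies in the image of $X_{k-1}$ under the identity.
\end{enumerate}
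Thus $X_k$ is covered by the images of at most $q(d+k)+d+1$ maps. This number is at most $C2^k$ for some $C$ independent of $k$.

Now pass to the sets $E_k=X_k/(9R_k)\subset\overline\bD$. For a map from a subset of $X_j$ that is used to cover $X_k$, this rescaling multiplies the Lipschitz constant by $R_j/R_k$. The constants in the four cases become
$$\frac{108}{d+k},\qquad\frac{12}\alpha,\qquad6\lambda_\zeta,\qquad\frac{R_{k-1}}{R_k}\leq\frac1\alpha.$$
By \eqref{Lambda}, we have $(d+k)^{1-t}\leq\alpha^{1-t}$ and $\sum_\zeta\lambda_\zeta^t\leq\alpha^{-\epsilon}$. So for every $k$, the $t$th powers of the constants add up to at most
$$108^tq\,\alpha^{1-t}+12^t\alpha^{-t}+6^t\alpha^{-\epsilon}+\alpha^{-t}.$$
Since $t>1$, this is at most $1/4$ when $\alpha$ is large. Lemma \ref{Cover} then gives $\UMdim(X_k)\leq t$ for all $k$, and $X=\bigcup_kX_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main1} and \ref{Main2}]
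Put $\tau=s-\epsilon$ and $b_\zeta=\lambda_\zeta/4$. Choose $\alpha$ so large that Theorem \ref{Upper} applies and $4^{-\tau}\alpha^\epsilon\geq2$. Then $\Pdim(\cJ(f))\leq s+\epsilon$ by Corollary \ref{Trap}, and \eqref{Lambda} gives
\begin{equation}
\label{Big}
\sum_{\zeta\in Z}b_\zeta^\tau\geq4^{-\tau}\alpha^\epsilon\geq2.
\end{equation}
The maps $\psi_\zeta$ are contractions of $D_1$ into itself with disjoint images. By Lemmas \ref{IFS} and \ref{Branches}(1), their invariant set $\Lambda$ has $\Hdim(\Lambda)\geq\tau$. Moreover, $f(\Lambda)\subset\Lambda$ and $|f'|\geq\alpha/6>1$ on $\Lambda$. At a point of $\Lambda$ the iterates are therefore bounded while their derivatives tend to $\infty$, so $\Lambda\subset\cJ(f)$. This proves Theorem \ref{Main2}. Taking $s=3/2$ and $\epsilon=1/4$ gives Theorem \ref{Main1}.
\end{proof}

\section{The Bungee Set}

We keep the same function $f$, and use the standard device of inserting rare excursions into the itineraries of the points of $\Lambda$.

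\begin{proof}[Proof of Theorem \ref{Main3}]
The upper bound follows from Corollary \ref{Trap} and Theorem \ref{Upper}.

By Lemma \ref{Branches}(3), the map $f:D_j\cap f^{-1}(A_{j+1})\ra A_{j+1}$ is a covering whose domain lies in $A_j$. For $k\geq2$ we can therefore lift $\varphi_k:D_1\ra A_k$ successively to $A_{k-1},\dots,A_1$. This gives a continuous map $\chi_k:D_1\ra D_1$ with $f^{k-1}\circ\chi_k=\varphi_k$. Since $f^k\circ\chi_k$ is the identity and $f^k$ is Lipschitz on $D_1$, there is $c_k\in(0,1]$ with $|\chi_k(w)-\chi_k(w')|\geq c_k|w-w'|$. Choose positive integers $n_2<n_3<\cdots$ such that $(c_2\cdots c_k)^\tau\geq2^{-n_k}$.

Given $\omega=(\zeta_1,\zeta_2,\dots)\in Z^{\bN}$, take the list $\psi_{\zeta_1},\psi_{\zeta_2},\dots$ and, for each $k\geq2$, insert $\chi_k$ directly after $\psi_{\zeta_{n_k}}$. Call the new list $g_1,g_2,\dots$, and pick a point $\pi(\omega)$ in the intersection of the nested compact sets $g_1\circ\cdots\circ g_l(D_1)$. Its orbit visits every $A_k$ and returns to $D_1$ infinitely often, so $\pi(\omega)\in BU(f)$.

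Let $\delta>0$ be the least distance between two of the sets $\psi_\zeta(D_1)$. Let $\mu$ be the product probability measure on $Z^{\bN}$ that gives the symbol $\zeta$ a weight proportional to $b_\zeta^\tau$. If $\omega$ and $\omega'$ first differ in place $n+1$, then by the choice of the $n_k$ and by \eqref{Big},
$$\left(\frac{|\pi(\omega)-\pi(\omega')|}{\delta}\right)^\tau\geq\Big(b_{\zeta_1}\cdots b_{\zeta_n}\prod_{n_k\leq n}c_k\Big)^\tau\geq2^{-n}(b_{\zeta_1}\cdots b_{\zeta_n})^\tau\geq\mu([\zeta_1,\dots,\zeta_n]),$$
where the brackets denote the set of sequences with the given beginning. For $V\subset\bC$, apply this to the longest beginning shared by all sequences in $\pi^{-1}(V)$. It shows that $\pi^{-1}(V)$ has outer measure at most $(\diam(V)/\delta)^\tau$. (If $\pi^{-1}(V)$ has at most one element, its measure is zero.) Hence every countable cover $\{V_i\}$ of $BU(f)$ satisfies $\sum_i\diam(V_i)^\tau\geq\delta^\tau$, and so $\Hdim(BU(f))\geq\tau=s-\epsilon$.
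\end{proof}

\begin{thebibliography}{Bak76}

\bibitem[Bak75]{Baker75}
I.~N. Baker, \emph{The domains of normality of an entire function}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 277--283.

\bibitem[Bak76]{Baker76}
I.~N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 173--176.

\bibitem[Bau15]{Bau}
M.~Baumgartner, \emph{\"Uber R\"ander von mehrfach zusammenh\"angenden wandernden Gebieten}, Dissertation, Christian-Albrechts-Universit\"at zu Kiel, 2015.

\bibitem[Bis18]{Bis}
C.~J. Bishop, \emph{A transcendental Julia set of dimension 1}, Invent. Math. \textbf{212} (2018), 407--460.

\bibitem[Bur21]{Bur}
J.~Burkart, \emph{Transcendental Julia sets with fractional packing dimension}, Conform. Geom. Dyn. \textbf{25} (2021), 200--252. Our account follows the May 2019 preprint, arXiv:1905.07811.

\bibitem[BL21]{BL}
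J.~Burkart and K.~Lazebnik, \emph{Transcendental Julia sets of minimal Hausdorff dimension}, arXiv:2109.05001.

\bibitem[Fal03]{Fal}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem[L\'S05]{LS}
G.~Levin and G.~\'Swi\k{a}tek, \emph{Hausdorff dimension of Julia sets of Feigenbaum polynomials with high criticality}, Comm. Math. Phys. \textbf{258} (2005), 135--148.

\bibitem[LZ12]{LZ}
G.~Levin and M.~Zinsmeister, \emph{On the Hausdorff dimension of Julia sets of some real polynomials}, arXiv:1201.5186.

\bibitem[McM87]{Mc}
C.~McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. \textbf{300} (1987), 329--342.

\bibitem[Mis81]{Mis}
M.~Misiurewicz, \emph{On iterates of $e^z$}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 103--106.

\bibitem[OS16]{OS}
J.~W. Osborne and D.~J. Sixsmith, \emph{On the set where the iterates of an entire function are neither escaping nor bounded}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 561--578.

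\bibitem[RS05]{RS}
P.~J. Rippon and G.~M. Stallard, \emph{Dimensions of Julia sets of meromorphic functions}, J. London Math. Soc. (2) \textbf{71} (2005), 669--683.

\bibitem[Shi98]{Shi}
M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. (2) \textbf{147} (1998), 225--267.

\bibitem[Sta00]{Sta}
G.~M. Stallard, \emph{The Hausdorff dimension of Julia sets of entire functions IV}, J. London Math. Soc. (2) \textbf{61} (2000), 471--488.

\bibitem[Zha19]{Zhang}
X.~Zhang, \emph{A generalized family of transcendental functions with one dimensional Julia sets}, arXiv:1909.02652.

\end{thebibliography}

\end{document}
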